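\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Strong generators of permutation orbifolds]{Strong generators of the permutation orbifolds of $\cH(3)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Milas, Penn and Shao that the $S_3$-orbifold of the rank three Heisenberg vertex algebra is of type $(1,2,3,4,5,6^2)$. The original proof relies on computer calculations, while ours is carried out by hand. The redundant quadratic generators are removed by one family of relations and a sign estimate, and the redundant cubic ones by evaluating symmetric polynomials at two points. The same method applies to the $\ZZ_3$-orbifold.
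\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be the Heisenberg vertex operator algebra of rank one and let $\cH(n)=\cH^{\otimes n}$. The vectors fixed by all permutations of the factors form the permutation orbifold $\cH(n)^{S_n}$. Classical invariant theory supplies an infinite strong generating set for this algebra. Deciding which of these generators are needed is harder, because it depends on whether certain quantum corrections to the classical relations vanish.

The case $n=2$ reduces to the algebra $M(1)^+$ studied by Dong and Nagatomo \cite{DN}. Linshaw \cite{Lin} developed the method of removing generators by corrected classical relations. Miyamoto \cite{Mi} bounded the weights of generators for the $\ZZ_3$-orbifold of two free bosons, and Riesen \cite{R} recently proved that finite strong generation passes to finite orbifolds of simple vertex algebras with a connected grading. The type of $\cH(3)^{S_3}$ was determined by Milas, Penn and Shao \cite{MPSh}, and their approach was carried over to Virasoro algebras in \cite{MPS}. The proof in \cite{MPSh} is the only one we know. It starts from theorems of Weyl and Linshaw, and then uses several decoupling relations found by computer, a $6\times6$ determinant depending on a parameter, and a recursion in two parameters.

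In this paper we reprove the main theorem of \cite{MPSh} without these ingredients (Theorem \ref{main}). It states that $\cH(3)^{S_3}$ is simple of type $(1,2,3,4,5,6^2)$, that it is the tensor product of $\cH$ with an algebra of type $(2,3,4,5,6^2)$, and that it is not freely generated. Apart from the definition of the Heisenberg algebra, we use two general facts: Li's criterion for strong generation \cite{Li} and the simplicity of finite orbifolds \cite{DM}. The cyclic orbifold is treated in Section 4, which is not needed for the main theorem. Section 5 records the few graded dimensions used to prove minimality.

We compute modulo the subspace $C_1$, so that no decoupling relation has to be written out. All redundant quadratic generators are then removed by the single identity $T(x_1^5x_k)=5x_1^4x_2x_k+x_1^5x_{k+1}$, whose correction is nonzero for reasons of sign. Cubic generators become symmetric polynomials in three variables, on which a zero mode acts as multiplication by the power sum $p_3$. This leaves three small weights and one evaluation at the point $(1,-1,0)$.

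Several of the tools are borrowed. The change of basis, the generators, the use of classical relations of degrees five and six, and the character argument for minimality come from \cite{MPSh}. Computing modulo $C_1$ and propagating relations by zero modes both appear in \cite[Section 4]{Mi}, which also expands products of two cubic vectors in low weights. A formula like \eqref{QD} is used in \cite{MPS}, and the passage from differential polynomials to symmetric polynomials is the transform of Gelfand and Dikii \cite{GD}. What we add are the proofs of Lemmas \ref{quad} and \ref{cubic}.

\section{Orbifolds of the Heisenberg vertex operator algebra modulo $C_1$}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra with $V_0=\CC\vac$ and translation operator $T$. Put
\[
V_+=\bigoplus_{n>0}V_n,\qquad C_1(V)=TV+\operatorname{span}\{u_{-1}v : u,v\in V_+\}.
\]
Generators are always taken homogeneous of positive weight. A set $S$ \emph{strongly generates} $V$ if the monomials $s^1_{-n_1}\cdots s^k_{-n_k}\vac$ with $s^i\in S$ and $n_i\geq1$ span $V$. Fix a total order on the operators $s_{-n}$. The set $S$ \emph{freely generates} $V$ if the ordered monomials form a basis. Counted by weight, the ordered monomials have generating function
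\begin{equation}\label{count}
\prod_{s\in S}\frac1{(q^{\wt s};q)_\infty},\qquad\text{where } (a;q)_\infty=\prod_{i\ge0}(1-aq^i).
\end{equation}
We recall the following from \cite[Theorem 4.10]{Li}; see also \cite{KL}.

\begin{lem}\label{Li}
A set $S$ strongly generates $V$ if and only if its image spans $V_+/C_1(V)$. In that case the ordered monomials span $V$.
\end{lem}

Thus a minimal strong generating set maps to a basis of $V_+/C_1(V)$. Its list of weights depends only on $V$ and is called the \emph{type} of $V$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the orthonormal generators of $\cH(3)$, let $\eta=e^{2\pi i/3}$, and set
\[
h=\frac{\alpha_1+\alpha_2+\alpha_3}{\sqrt3},\qquad
x=\frac{\alpha_1+\eta^2\alpha_2+\eta\alpha_3}{\sqrt3},\qquad
y=\frac{\alpha_1+\eta\alpha_2+\eta^2\alpha_3}{\sqrt3}.
\]
The vectors $x,y$ are isotropic, orthogonal to $h$, and satisfy $(x,y)=1$. They generate a rank two Heisenberg algebra $F$, and $\cH(3)=\langle h\rangle\otimes F$. The group $S_3$ fixes $h$, the cycle $(123)$ multiplies $x$ by $\eta$ and $y$ by $\eta^2$, and $(23)$ exchanges $x$ and $y$. So for a subgroup $G\subset S_3$ we have
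\begin{equation}\label{split}
\cH(3)^G\cong\cH\otimes W,\qquad W=F^G.
\end{equation}

As a vector space, $F$ is the polynomial ring in the variables
\[
x_a=(a-1)!\,x(-a)\vac,\qquad y_a=(a-1)!\,y(-a)\vac\qquad(a\ge1)
\]
of weight $a$. Juxtaposition and the word \emph{degree} refer to this polynomial ring. The operator $T$ is the derivation $x_a\mapsto x_{a+1}$, $y_a\mapsto y_{a+1}$, and
\begin{equation}\label{wick}
Y(y_a,z)=e^{zT}y_a+(-1)^{a-1}\sum_{c\ge1}(a+c-1)!\,z^{-a-c}\frac{\partial}{\partial x_c},
\end{equation}
where the first term acts by multiplication. The same formula holds with $x$ and $y$ exchanged. The vertex operator of a monomial is the product of these fields, with all multiplications placed to the left of all derivatives. In particular, $u_{-1}f$ equals $uf$ plus terms of lower degree.

Let $\pi=|G|^{-1}\sum_{\sigma\in G}\sigma$. For $f,g\in F$ we write
\[
f\equiv g\quad\text{if}\quad \pi(f-g)\in C_1(W).
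\]
On $W$ this is congruence modulo $C_1(W)$. Since $\pi$ commutes with $T$ and with the modes of vectors in $W$, we have
\begin{equation}\label{rules}
\sigma f\equiv f,\qquad Tf\equiv0,\qquad u_{-1}f\equiv0\qquad(\sigma\in G,\ u\in W_+,\ f\in F_+).
\end{equation}
The second rule allows integration by parts: $(Tf)g\equiv-f(Tg)$. For $u\in W_+$, the zero mode $u_0$ preserves $W_+$, commutes with $T$, and satisfies $u_0(v_{-1}w)=(u_0v)_{-1}w+v_{-1}u_0w$. It therefore preserves $C_1(W)$, so
\begin{equation}\label{zero}
f\equiv0\quad\Longrightarrow\quad u_0f\equiv0.
\end{equation}

\section{The orbifold $\cH(3)^{S_3}$}

In this section $G=S_3$. Consider the invariants
\[
Q_{a,b}=x_ay_b+x_by_a,\qquad K_{a,b,c}=x_ax_bx_c+y_ay_by_c .
\]
Taking the coefficient of $z^0$ in $Y(Q_{a,b},z)$ by means of \eqref{wick} gives $(Q_{a,b})_{-1}f=Q_{a,b}f-D_{a,b}f$, where $D_{a,b}$ is the derivation of the polynomial ring defined by
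\[
D_{a,b}\,x_c=\left(\frac{(-1)^a}{a+c}+\frac{(-1)^b}{b+c}\right)x_{a+b+c}
\]
and by the same formula for $y_c$. Terms with two derivatives do not contribute, as they contain only powers $z^{-m}$ with $m\ge4$. Hence
\begin{equation}\label{QD}
Q_{a,b}f\equiv D_{a,b}f\qquad(f\in F_+).
\end{equation}

\begin{lem}\label{low}
Every vector in $F_+$ is congruent to a linear combination of the monomials $x_ay_b$ and $x_ax_bx_c$.
\end{lem}

\begin{proof}
Let $J$ be the ideal of the polynomial ring generated by all $Q_{a,b}$ and $K_{a,b,c}$. Modulo $J$, the monomial $x_ax_by_c$ is symmetric in $a,b$ and antisymmetric in $b,c$, so it is zero. The same holds for $y_ay_bx_c$. Then $x_ax_bx_cx_d=-y_ay_by_cx_d=0$ modulo $J$, and likewise $y_ay_by_cy_d\in J$. So $J$ contains every monomial of degree $m\ge4$.

Such a monomial is therefore a sum of products $uf$ of degree $m$, with $u\in W_+$ and $f\in F_+$. Each $uf$ is congruent to $uf-u_{-1}f$, which has the same weight and lower degree. By induction we are reduced to monomials of degree $1$, $2$ or $3$. Those not fixed by $(123)$ are killed by $\pi$, and $y_ay_by_c\equiv x_ax_bx_c$.
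\end{proof}

We treat the quadratic monomials first.

\begin{lem}\label{quad}
We have $x_ay_b\equiv(-1)^{a-1}x_1y_{a+b-1}$, and $x_ay_b\equiv0$ unless $a+b\in\{2,4,6\}$.
\end{lem}

\begin{proof}
The first assertion is integration by parts. If $a+b$ is odd, it gives $x_ay_b\equiv-x_by_a$, while $(23)$ gives $x_ay_b\equiv x_by_a$. So $x_ay_b\equiv0$ in this case.

Now let $N=k+6$ with $k\ge2$ even, and put $\xi=x_2y_{N-2}$. Then $x_ay_b\equiv(-1)^a\xi=(-1)^b\xi$ whenever $a+b=N$. We must show that $\xi\equiv0$.

We begin by reducing some quartic monomials. Write $r_m=\frac1m+\frac1{N-m}$. Suppose $2a+b+d=N$, and let $s=(-1)^{a+b}=(-1)^{a+d}$. By \eqref{QD},
\begin{equation}\label{mixed}
x_ay_ay_bx_d\equiv\tfrac12D_{a,a}(y_bx_d)\equiv s\,r_{a+b}\,\xi,
\qquad
Q_{a,b}\,y_ax_d\equiv D_{a,b}(y_ax_d)\equiv(s\,r_{2a}+r_{a+b})\,\xi.
\end{equation}
Subtracting the first congruence from the second, we get
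\begin{equation}\label{quartic}
y_a^2x_bx_d\equiv
\begin{cases}
r_{2a}\,\xi&\text{if $a+b$ is even},\\
(2r_{a+b}-r_{2a})\,\xi&\text{if $a+b$ is odd}.
\end{cases}
\end{equation}
Expand $T^{k+2}(x_1^2)$ by the Leibniz rule and apply \eqref{quartic}. The terms $\pm r_2$ cancel, leaving
\begin{equation}\label{zeta}
y_1^2\,T^{k+2}(x_1^2)\equiv\zeta\,\xi,\qquad \zeta=2\sum_{j\text{ odd}}\binom{k+2}{j}r_{j+2}>0.
\end{equation}

The relation we need comes from the vector
\[
v=5x_1x_2x_k+x_1^2x_{k+1}.
\]
We have $(x_1^3)_{-1}v=x_1^3v=T(x_1^5x_k)\equiv0$ and $(K_{1,1,1})_{-1}v\equiv0$. Therefore
\[
0\equiv(y_1^3)_{-1}v=A_0+A_1+A_2,
\]
where, by \eqref{wick}, $A_j$ is the coefficient of $z^0$ in
\[
\binom3j\,e^{zT}(y_1^{3-j})\,\Bigl(\sum_{a\ge1}a!\,z^{-a-1}\frac{\partial}{\partial x_a}\Bigr)^{j}v.
\]
The term $j=3$ has no constant coefficient. We evaluate the other three.

Since $A_0=\frac12Q_{1,1}\,y_1^2(5x_2x_k+x_1x_{k+1})$, rule \eqref{QD} gives
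\[
A_0\equiv-y_1y_3(5x_2x_k+x_1x_{k+1})
-y_1^2\Bigl(\frac53x_4x_k+\frac{5}{k+1}x_2x_{k+2}+\frac12x_3x_{k+1}+\frac{1}{k+2}x_1x_{k+3}\Bigr).
\]
Next,
\begin{align*}
A_1&=\frac32T^2(y_1^2)(5x_2x_k+2x_1x_{k+1})+5T^3(y_1^2)x_1x_k
+\frac{15}{k+1}T^{k+1}(y_1^2)x_1x_2+\frac3{k+2}T^{k+2}(y_1^2)x_1^2\\
&\equiv(y_1y_3+y_2^2)(5x_2x_k-4x_1x_{k+1})-\Bigl(\frac{15}{2k+2}-\frac3{k+2}\Bigr)\zeta\,\xi .
\end{align*}
Here we integrated the second term by parts once, and reduced the last two to \eqref{zeta} using $x_1x_2=\frac12T(x_1^2)$.

In the sum $A_0+A_1$ the terms $y_1y_3x_2x_k$ cancel. So do $5y_2^2x_2x_k$ and $-5y_1y_3x_1x_{k+1}$, because both monomials are congruent to $r_4\xi$ by \eqref{quartic} and \eqref{mixed}. Applying \eqref{quartic} to what remains, we find $A_0+A_1\equiv-\lambda\xi$ with
\[
\lambda=4(2r_3-r_4)+\frac53(2r_5-r_2)+\frac5{k+1}(2r_3-r_2)+\Bigl(\frac12+\frac1{k+2}\Bigr)r_2+\Bigl(\frac{15}{2k+2}-\frac3{k+2}\Bigr)\zeta.
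\]
Directly from the definition of $r_m$,
\[
2r_3-r_4>\frac23-\frac14,\qquad 2r_5-r_2>\frac25-\frac12,\qquad 2r_3-r_2>0.
\]
Thus the last three summands of $\lambda$ are positive, and $\lambda>\frac53-\frac16=\frac32$.

Finally, a monomial $x_ax_bx_d$ of $v$ contributes three terms to $A_2$, one for each choice of the undifferentiated factor. If that factor is $x_d$, the term is
\[
\frac{6\,a!\,b!}{(a+b+2)!}\,y_{a+b+3}x_d\equiv(-1)^d\frac{6\,a!\,b!}{(a+b+2)!}\,\xi.
\]
The coefficient is positive only for the factors $x_k$ and $x_2$ of $5x_1x_2x_k$. Hence $A_2\equiv\mu\xi$ with
\[
\mu\le30\Bigl(\frac{2!}{5!}+\frac{k!}{(k+3)!}\Bigr)\le1.
\]
So $(\lambda-\mu)\xi\equiv0$ with $\lambda-\mu>0$, and $\xi\equiv0$.
\end{proof}

To handle the cubic monomials, let $\Lambda=\bigoplus_d\Lambda_d$ be the ring of symmetric polynomials in $t_1,t_2,t_3$, graded by degree. We have $\Lambda=\CC[p_1,p_2,p_3]$, where $p_m=t_1^m+t_2^m+t_3^m$. Identify the space of cubic forms in the $x_a$ with $\Lambda$ by
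\[
x_ax_bx_c\ \longleftrightarrow\ \sum_{\sigma\in S_3}t_{\sigma(1)}^{a-1}t_{\sigma(2)}^{b-1}t_{\sigma(3)}^{c-1}.
\]
Forms of weight $d+3$ correspond to $\Lambda_d$, and the derivation $x_c\mapsto x_{c+m}$ becomes multiplication by $p_m$.

\begin{lem}\label{cubic}
Every cubic form in the $x_a$ is congruent to a linear combination of $x_1^3$, $x_1^2x_3$ and $x_1x_2x_3$.
\end{lem}

\begin{proof}
Let $I=\{f\in\Lambda:f\equiv0\}$. The operator $T$ acts as $p_1$. By \eqref{wick}, the zero mode $(Q_{1,3})_0$ is the derivation with $x_c\mapsto2x_{c+3}$, so it acts as $2p_3$. Thus \eqref{rules} and \eqref{zero} give
\begin{equation}\label{stable}
p_1\Lambda\subset I,\qquad p_3I\subset I.
\end{equation}
The quotient $\Lambda_d/p_1\Lambda_{d-1}$ has the basis $p_2^ip_3^j$ with $2i+3j=d$. The three monomials in the statement correspond to $6$, $2p_2$ and $p_1p_2-p_3$, so they account for all $d\le3$. It remains to prove that $\Lambda_d\subset I$ for $d\ge4$.

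Multiply the polynomial identity $2Q_{a,b}\,x_ax_b=Q_{a,a}\,x_b^2+Q_{b,b}\,x_a^2$ by $x_c$ and apply \eqref{QD}. This shows that
\[
R_{a,b,c}=D_{a,b}(x_ax_bx_c)-\tfrac12D_{a,a}(x_b^2x_c)-\tfrac12D_{b,b}(x_a^2x_c)\in I.
\]
We need only
\begin{align*}
R_{1,2,c}&=\frac12x_2x_4x_c-\frac34x_1x_5x_c-\frac{x_1x_2x_{c+3}}{(c+1)(c+2)}+\frac{x_2^2x_{c+2}}{c+1}-\frac{x_1^2x_{c+4}}{c+2}\ \in\Lambda_{c+3},\\
R_{1,3,1}&=-x_1x_3x_5+\frac13x_1^2x_7+\frac12x_3^3\ \in\Lambda_6 .
\end{align*}
We evaluate these at two zeros of $p_1$, namely $P=(1,-1,0)$ and $P'=(1,1,-2)$. At $P'$, the monomial $x_ax_bx_c$ has the value $-(-2)^a-(-2)^b-(-2)^c$. At $P$, a monomial $x_ax_bx_c$ of odd weight with $a\le b\le c$ and $c>1$ has the value $0$ if $a>1$, the value $2(-1)^{b-1}$ if $a=1<b$, and the value $4$ if $a=b=1$. This gives the following table.
\[
\begin{array}{c|c|cc|cc}
d&\text{basis modulo }p_1&\text{element of }I&&\text{at }P&\text{at }P'\\ \hline
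4&p_2^2&R_{1,2,1}&&-5&\\
5&p_2p_3&R_{1,2,2}&&&-30\\
6&p_2^3,\ p_3^2&R_{1,2,3}&&-11/5&-273/5\\
 &&R_{1,3,1}&&-2/3&14
\end{array}
\]
The values for $d=4,5$ are nonzero and the two rows for $d=6$ are not proportional. Hence $\Lambda_d\subset I$ for $d=4,5,6$.

Let $d\ge7$. By induction and \eqref{stable}, $I$ contains $p_1\Lambda_{d-1}+p_3\Lambda_{d-3}$. For odd $d$ this is all of $\Lambda_d$. For even $d$ it is the hyperplane of polynomials vanishing at $P$. In that case $c=d-3$ is odd and greater than $1$, so
\[
R_{1,2,c}(P)=-\frac32+\frac2{(c+1)(c+2)}-\frac4{c+2}<0.
\]
Therefore $\Lambda_d\subset I$ here as well.
\end{proof}

We can now prove the main theorem of \cite{MPSh}.

\begin{thm}\label{main}
(i) The vertex operator algebra $\cH(3)^{S_3}$ is simple and of type $(1,2,3,4,5,6^2)$. A minimal strong generating set is
\[
h,\quad Q_{1,1},\quad K_{1,1,1},\quad Q_{1,3},\quad K_{1,1,3},\quad Q_{1,5},\quad K_{1,2,3}.
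\]

(ii) We have $\cH(3)^{S_3}\cong\cH\otimes W$ with $W$ of type $(2,3,4,5,6^2)$.

(iii) No set of vectors freely generates $\cH(3)^{S_3}$.
\end{thm}

\begin{proof}
Write $V=\cH(3)^{S_3}$. The fixed points of a finite automorphism group of a simple vertex operator algebra form a simple vertex operator algebra \cite{DM}, so $V$ is simple.

We have $x_ay_b\equiv\frac12Q_{a,b}$ and $x_ax_bx_c\equiv\frac12K_{a,b,c}$. By Lemmas \ref{low}, \ref{quad} and \ref{cubic}, the six listed vectors other than $h$ span $W_+/C_1(W)$. They strongly generate $W$ by Lemma \ref{Li}. By \eqref{split}, all seven vectors strongly generate $V$.

For the weights $2,3,4,5,6,6$, the series \eqref{count} is
\[
1+q^2+2q^3+4q^4+6q^5+13q^6+O(q^7).
\]
These coefficients are the graded dimensions of $W$, by Proposition \ref{char} below. Since the ordered monomials span $W$, they form a basis in weights at most $6$. Multiplying both series by $1/(q;q)_\infty$ shows that the same holds for $V$. If a generator is omitted, the ordered monomials in the others therefore fail to span in its weight. By Lemma \ref{Li} both generating sets are minimal, which proves (i) and (ii).

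Suppose that $S$ freely generates $V$. It spans the seven-dimensional space $V_+/C_1(V)$, so we can choose four elements of $S$. Let $d$ be the largest of their weights. Since $V\subset\cH(3)$, formula \eqref{count} gives
\[
\frac1{(q^d;q)_\infty^4}\le\sum_{n\ge0}(\dim V_n)q^n\le\frac1{(q;q)_\infty^3}\qquad(0<q<1).
\]
It follows that $\prod_{n\ge d}(1-q^n)^{-1}\le\prod_{1\le n<d}(1-q^n)^{-3}$. As $q\to1$, the right side has a pole of finite order, while the left side grows faster than every power of $(1-q)^{-1}$. This contradiction proves (iii).
\end{proof}

\begin{rem}
The generators of weight at least $3$ can be chosen primary, as they are in \cite{MPSh}. Indeed, $W$ has conformal vector $x_1y_1$ and inherits from $\cH(3)$ a positive definite Hermitian form for which $L(n)^*=L(-n)$. The space $C_1(W)$ contains $L(-1)W+L(-2)W_+$, so in weights at least $3$ its orthogonal complement is killed by $L(1)$ and $L(2)$. By Lemma \ref{Li}, the generators may be taken in this complement.
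\end{rem}

\begin{rem}
Our formulas can be compared with the computer calculations of \cite{MPSh}. For $k=2$, the proof of Lemma \ref{quad} gives $\lambda=571/30$ and $\mu=29/60$, so $\lambda-\mu=371/20$. After a change of normalization this yields the coefficient $1/4452$ of the products of cubic generators in their relation of weight $8$. Similarly, $R_{1,2,1}(P)=-5$ yields the coefficient $-2/5$ in their relation of weight $7$.
\end{rem}

\section{The orbifold $\cH(3)^{\ZZ_3}$}

Now let $G=\ZZ_3=\langle(123)\rangle$, with $W$ and $\equiv$ defined accordingly. The monomials $x_ay_b$ are invariant, and \eqref{wick} gives
\begin{equation}\label{E}
x_ay_bf\equiv E_{a,b}f\qquad(f\in F_+),
\end{equation}
where $E_{a,b}$ is the derivation with $x_c\mapsto\frac{(-1)^b}{b+c}x_{a+b+c}$ and $y_c\mapsto\frac{(-1)^a}{a+c}y_{a+b+c}$. The next theorem is also due to Milas, Penn and Shao \cite{MPSh}. The bound on the quadratic generators is already in \cite{Mi}.

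\begin{thm}\label{cyclic}
The vertex operator algebra $\cH(3)^{\ZZ_3}$ is simple, of type $(1,2,3^3,4,5^3)$, and not freely generated. It is isomorphic to $\cH\otimes W$ with $W$ of type $(2,3^3,4,5^3)$.
\end{thm}

\begin{proof}
Every monomial of degree at least $4$ is divisible by one of the invariants $x_ay_b$, $x_ax_bx_c$, $y_ay_by_c$. As in Lemma \ref{low}, these invariants span $W_+/C_1(W)$.

Quadratic monomials $x_ay_b$ of equal weight are congruent up to sign. Applying \eqref{E} to both sides of $(x_1y_1)(x_2y_b)=(x_2y_1)(x_1y_b)$ gives
\[
\Bigl(\frac16-\frac1{(b+1)(b+2)}\Bigr)x_2y_{b+2}\equiv0.
\]
Taking $b\ge2$ removes those of weight at least $6$.

Define $I\subset\Lambda$ as before. Then \eqref{stable} still holds, because $(x_1y_3)_0$ acts as $p_3$. Apply \eqref{E} to both sides of $(x_1y_b)(x_1^2x_2)=(x_2y_b)x_1^3$ and use $2x_1x_2x_{b+2}\equiv-x_1^2x_{b+3}$. We obtain
\[
\Bigl(\frac1{b+2}-\frac4{b+1}\Bigr)x_1^2x_{b+3}\equiv0\qquad(b\ge1),
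\]
that is, $p_d\in I$ for all $d\ge3$. For $d=3,4,5$ the space $\Lambda_d/p_1\Lambda_{d-1}$ has dimension one and $p_d(P')\ne0$, so $\Lambda_d\subset I$. Since $p_d(P)=2$ for even $d$, the induction in Lemma \ref{cubic} extends this to all $d\geq3$. The cubic forms in the $y_a$ are treated symmetrically.

Hence $W$ is strongly generated by $x_1y_b$ for $1\le b\le4$, together with $x_1^3$, $y_1^3$, $x_1^2x_3$ and $y_1^2y_3$. For these weights the series \eqref{count} is $1+q^2+4q^3+6q^4+12q^5+O(q^6)$, in agreement with Proposition \ref{char}. The rest follows as in the proof of Theorem \ref{main}.
\end{proof}

\section{The characters}

It remains to compute the graded dimensions used above.

\begin{prop}\label{char}
We have
\begin{align*}
\sum_n\dim(F^{S_3})_n\,q^n&=1+q^2+2q^3+4q^4+6q^5+13q^6+O(q^7),\\
\sum_n\dim(F^{\ZZ_3})_n\,q^n&=1+q^2+4q^3+6q^4+12q^5+O(q^6).
\end{align*}
\end{prop}

\begin{proof}
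The graded trace of $\sigma\in S_3$ on the polynomial ring $F$ is $\prod_{n\ge1}\det(1-q^n\sigma)^{-1}$, with the determinant taken on $\CC x\oplus\CC y$. For the identity, a transposition and a $3$-cycle these traces are, respectively,
\begin{align*}
\chi_1&=1/(q;q)_\infty^{2}=1+2q+5q^2+10q^3+20q^4+36q^5+65q^6+O(q^7),\\
\chi_2&=1/(q^2;q^2)_\infty=1+q^2+2q^4+3q^6+O(q^7),\\
\chi_3&=(q;q)_\infty/(q^3;q^3)_\infty=1-q-q^2+q^3-q^4+2q^6+O(q^7).
\end{align*}
The required series are the traces of $\pi$, namely $\frac16(\chi_1+3\chi_2+2\chi_3)$ and $\frac13(\chi_1+2\chi_3)$.
\end{proof}

\end{document}
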